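\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\sltwo}{\mathfrak{sl}_2}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\one}{\mathbf 1}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\rev}{\mathrm{rev}}

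\begin{document}

\title[Conformal extensions at irrational levels]{Conformal extensions of affine and Virasoro vertex algebras at irrational levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple conformal extensions of the affine vertex operator algebra of an arbitrary semisimple Lie algebra when all levels are irrational. The simple factors that take part in an extension are always joined in pairs. Each pair carries a kernel algebra of the kind that appears in $S$-duality, and the only further freedom is an even subgroup of a finite abelian group. In particular every extension is multiplicity free and is determined by its branching rules.

If a strongly rational tensor factor is added, the classification reduces to that of commutative algebras in an explicit fusion category. We also classify the simple extensions, by degenerate modules, of any tensor product of Virasoro algebras with irrational parameters. They are indexed by positive definite unions of chains and cycles. All three results come from a description of the simple commutative algebras in a Deligne product of quantum group categories away from roots of unity.
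\end{abstract}

\maketitle

\section{Introduction}

A conformal extension of a vertex operator algebra $W$ is a vertex operator algebra that contains $W$ and has the same conformal vector. Finding all simple conformal extensions of an affine vertex operator algebra is a classical problem. For $\sltwo$ at positive integer level the answer follows an $ADE$ pattern \cite{CIZ, KO}. In higher rank there are exceptional extensions, and much work has gone into controlling them \cite{Ga}. Conformal embeddings at non-integrable levels are studied for example in \cite{AKMPP}.

At irrational levels the known extensions are infinite sums of Weyl modules. The first examples are the chiral differential operators on a group \cite{AG, FS, Zh}, and their relatives are the kernel algebras of $S$-duality \cite{CG, Mo}. These constructions tie two simple Lie algebras together. At the critical level, by contrast, the chiral algebras of class $\mathcal S$ tie together any number of them \cite{Ar}. To our knowledge it has been open whether irrational levels admit exceptional extensions, or extensions that link three or more factors in an essential way. In this work we give the complete list. We begin by stating the results.

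\subsection{Extensions of affine vertex algebras}

For a simple Lie algebra we normalize the invariant form so that long roots have square length $2$. We write $r$ for the lacing number, $Q\subset P$ for the root and weight lattices, $Q^+\subset P^+$ for their dominant elements and $\rho$ for the Weyl vector. Levels are shifted, so $\kappa=k+h^\vee$, and $V^\kappa_\lambda$ is the Weyl module with highest weight $\lambda$. Irrational means in $\C\setminus\Q$.

Let $\g=\bigoplus_{i\in I}\g_i$ be semisimple, let each $\kappa_i$ be irrational, and set $V^\kappa(\g)=\bigotimes_i V^{\kappa_i}_0$ and $\tau_i=1/\kappa_i$. Fix an order on $I$. A \emph{matching} $M$ is a possibly empty set of disjoint pairs $e=\{i<j\}\subset I$, each with an isomorphism $\sigma_e$ from the Dynkin diagram of $\g_i$ to that of $\g_j$, such that
\begin{equation}\label{eq:n}
n_e:=\tau_i+\tau_j\in r_i\Z .
\end{equation}
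It is \emph{positive} if every $n_e$ is positive. We label data of $\g_i$ by $e$ and put $\Gamma_M=\bigoplus_{e\in M}P_e/Q_e$. For $a=(a_e)\in\Gamma_M$ let
\begin{equation}\label{eq:Ka}
K_a=\bigotimes_{e=\{i<j\}\in M}\Big(\bigoplus_{\lambda\in P_e^+\cap a_e}V^{\kappa_i}_\lambda\otimes V^{\kappa_j}_{\sigma_e\lambda}\Big)\otimes\bigotimes_{i\ \text{unmatched}}V_0^{\kappa_i}.
\end{equation}
A subgroup $H\subset\Gamma_M$ is \emph{even} if every $(\lambda_e)$ representing an element of $H$ satisfies
\begin{equation}\label{eq:even}
\sum_e n_e(\lambda_e,\lambda_e)\in2\Z\qquad\text{and}\qquad\sum_e n_e(\lambda_e,\rho_e)\in\Z .
\end{equation}
Vertex operator algebras are $\Z$-graded, with finite-dimensional weight spaces and weights bounded below. An isomorphism of extensions of $W$ is required to be the identity on $W$. Our main result is

\begin{theorem}\label{thm:affine}
The isomorphism classes of simple conformal extensions of $V^\kappa(\g)$ are in bijection with the pairs $(M,H)$, where $M$ is a positive matching and $H\subset\Gamma_M$ is an even subgroup. The extension attached to $(M,H)$ is
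\[
\bigoplus_{a\in H}K_a
\]
as a $V^\kappa(\g)$-module.
\end{theorem}

Nothing is assumed about the generators of the extension or about its multiplicities. One reads off the following.

\begin{corollary}\label{cor:intro}
Let all levels be irrational.
\begin{enumerate}
\item Every simple conformal extension of $V^\kappa(\g)$ is multiplicity free and is determined by its structure as a $V^\kappa(\g)$-module.
\item A proper simple conformal extension exists if and only if $\g_i\cong\g_j$ and $1/\kappa_i+1/\kappa_j\in r_i\Z_{>0}$ for some $i\ne j$.
\item For $\g$ simple of any type and $1/\kappa+1/\kappa'\in r\Z_{>0}$, the module $\bigoplus_{\lambda\in Q^+}V^\kappa_\lambda\otimes V^{\kappa'}_{\lambda^*}$ has exactly one structure of simple conformal extension.
\item For $\g$ simple and $m\ge3$, the module $\bigoplus_{\lambda\in Q^+}V_\lambda^{\kappa_1}\otimes\dots\otimes V_\lambda^{\kappa_m}$ has no such structure.
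\end{enumerate}
\end{corollary}

Conformal weights alone do not give the last statement, since they are all integral if, say, $\sum_i1/\kappa_i\in r\Z$.

\subsection{Adding a rational factor}

Many examples involve an extra lattice algebra or integrable affine algebra \cite{CG}. Let $\cP_M$ be the pointed ribbon category on $\Gamma_M$ with self-braiding $\exp\pi i\sum_e n_e(\lambda_e,\lambda_e)$ and twist $\exp\pi i\sum_e n_e(\lambda_e,\lambda_e+2\rho_e)$. An algebra $B$ in a tensor category is \emph{connected} if $\dim\Hom(\one,B)=1$.

\begin{theorem}\label{thm:rational}
Let $U$ be strongly rational. The isomorphism classes of simple conformal extensions of $V^\kappa(\g)\otimes U$ are in bijection with the pairs $(M,B)$. Here $M$ is a positive matching, and $B=\bigoplus_a\delta_a\boxtimes B_a$ is an isomorphism class of connected simple commutative algebras with trivial twist in the fusion category $\cP_M\boxtimes\Rep(U)$. The extension attached to $(M,B)$ is $\bigoplus_aK_a\otimes B_a$.
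\end{theorem}

So when integrable and irrational levels are mixed, all exceptional behaviour comes from a fusion category.

\subsection{Extensions of Virasoro algebras}

Let $t_1,\dots,t_m$ be irrational, $c_v=13-6t_v-6t_v^{-1}$ and $W=\bigotimes_{v}L(c_v,0)$. The degenerate simple modules of the factor with parameter $t$ are the $L_{\lambda,\mu}=L(c,h_{\lambda+1,\mu+1})$ with $\lambda,\mu\in\Z_{\ge0}$, where
\begin{equation}\label{eq:hvir}
h_{\lambda+1,\mu+1}=\frac{t\lambda(\lambda+2)}4+\frac{\mu(\mu+2)}{4t}-\frac{\lambda\mu+\lambda+\mu}2 .
\end{equation}
An extension of $W$ is \emph{degenerate} if it is a direct sum of tensor products of such modules.

Give each factor $v$ two legs $v^+$ and $v^-$, with parameters $t_v$ and $t_v^{-1}$. A matching is now a set $M$ of disjoint pairs $e$ of legs whose parameters add up to an integer $n_e$. The two legs of one factor may be paired with each other. Thus $M$ is the edge set of a union of chains and cycles with vertices $1,\dots,m$. For $\lambda\in\mathbb R^M$, label both legs of $e$ by $\lambda_e$, label unmatched legs by $0$, and put
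\[
S(\lambda)=\sum_{e}n_e\lambda_e^2-2\sum_v\lambda_{v^+}\lambda_{v^-}.
\]

\begin{theorem}\label{thm:vir}
The isomorphism classes of simple degenerate conformal extensions of $W$ are in bijection with the pairs $(M,H)$, where $M$ is a matching for which $S$ is positive definite, and $H\subset(\Z/2)^M$ is a subgroup on which $S(\lambda)\equiv0 \pmod 4$ and $\sum_en_e\lambda_e\equiv0\pmod 2$. The extension attached to $(M,H)$ is
\[
\bigoplus_{\lambda\in\Z_{\ge0}^M,\ \lambda\bmod2\,\in H}\ \ \bigotimes_{v=1}^mL_{\lambda_{v^+},\lambda_{v^-}} .
\]
\end{theorem}

Chains of Virasoro algebras occur in \cite{BFL, FG}. For a cycle with one vertex one finds the spectra of the parabolic $\mathcal W$-algebras of \cite{Fl}. Theorem \ref{thm:vir} shows that nothing occurs beyond chains and cycles. Extensions at the rational parameter $t=1$ behave differently and are studied in \cite{CGG, GR}.

\subsection{Methods and earlier work}

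We translate the problem into one about commutative algebras in a braided category \cite{HKL, CMY}, and solve that problem in Theorem \ref{thm:main}. The proof has three steps.
\begin{enumerate}
\item A minimal non-trivial piece of the algebra comes from a braid-reversing equivalence. Fusion rules force this piece to involve exactly two simple factors.
\item The equivalence is unique, so this piece is a kernel algebra.
\item Irrationality of the twist excludes all but finitely many simple modules of the kernel algebra. The two factors can then be replaced by a pointed fusion category, and we conclude by induction.
\end{enumerate}
The link between algebras in a Deligne product and braid-reversing equivalences is due to Davydov, Nikshych and Ostrik for fusion categories \cite{DNO}, and to Creutzig, Kanade and McRae in the setting of vertex algebras \cite{CKM}. We prove the version we need, which has no finiteness assumption on the algebra. Step (2) adapts an argument of Neshveyev and Tuset \cite{NT} to the root lattice.

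The existence of kernel algebras was conjectured in \cite{CG}. Moriwaki proved it in types $A$, $B$ and $C$ by twisting quantum group categories with abelian cocycles \cite{Mo}, and Lemma \ref{lem:shift} follows that idea. See also \cite{CDN} for simply-laced $\mathcal W$-algebras at irrational levels. The new point here is the completeness of the lists.

\subsection{Outlook}

We do not treat rational non-integrable levels, where the module category is in general not semisimple. Theorem \ref{thm:vir} says nothing about extensions that contain non-degenerate Virasoro modules.

\subsection{Organization of this work}

Section \ref{sec:cat} introduces the quantum group categories and proves two lemmas about their equivalences. In Section \ref{sec:alg} we study algebras in Deligne products and the modules of kernel algebras. The categorical classification is proved in Section \ref{sec:main}. It is applied to affine algebras in Section \ref{sec:affine} and to Virasoro algebras in Section \ref{sec:vir}.

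\section{The relevant categories}\label{sec:cat}

Unless stated otherwise, categories are $\C$-linear, semisimple and ribbon, with simple unit and objects of finite length. They may have infinitely many simple objects. We denote the braiding by $c$ and the twist by $\theta$. The completion $\Ind\cE$ consists of arbitrary direct sums of objects of $\cE$. A tensor subcategory is a full subcategory closed under sums, summands, tensor products and duals.

\subsection{Quantum group categories}

Let $\g$ be simple and $\tau$ irrational. Then $q=e^{\pi i\tau/r}$ is not a root of unity. Let $\cC(\g,\tau)$ be the category of finite-dimensional $P$-graded $U_q(\g)$-modules, with $\Delta(F_i)=F_i\otimes K_i^{-1}+1\otimes F_i$. We use the following standard facts \cite{Lu}.
\begin{enumerate}
\item The simple objects $X_\lambda$, $\lambda\in P^+$, have the fusion rules of $\g$. In particular the category is graded by $\Gamma=P/Q$. We write $\cC(\g,\tau)_a$ for the component of degree $a$.
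\item If $v_\lambda\in X_\lambda$ is a highest weight vector, then
\begin{equation}\label{eq:braid}
c(v_\lambda\otimes v_\mu)=e^{\pi i\tau(\lambda,\mu)}v_\mu\otimes v_\lambda,\qquad\theta_{X_\lambda}=e^{\pi i\tau(\lambda,\lambda+2\rho)}.
\end{equation}
In particular $\theta_{X_\lambda}$ has infinite order for $\lambda\ne0$.
\item There is a braided equivalence $\cC(\g,-\tau)\cong\cC(\g,\tau)^{\rev}$ preserving highest weights, and diagram automorphisms induce braided autoequivalences.
\end{enumerate}

\begin{lem}\label{lem:sub}
Let $\cC_i=\cC(\g_i,\tau_i)$ for $i$ in a finite set $I$, and let $\cE$ be a tensor subcategory of $\boxtimes_i\cC_i$.
\begin{enumerate}
\item If $\cE$ has a simple object other than $\one$, then it contains $(\cC_i)_0$ for some $i$.
\item If $\cE$ is tensor equivalent to some $\cC(\g,\tau)_0$, then $\cE=(\cC_i)_0$ for some $i$, and the equivalence acts on highest weights by an isomorphism of Dynkin diagrams.
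\end{enumerate}
\end{lem}

\begin{proof}
Tensor subcategories depend only on the fusion rules. They therefore correspond to quotients of the simply connected group $\prod_iG_i$. Every non-trivial quotient maps onto one of the adjoint groups $G_i^{\rm ad}$, which gives (1). An isomorphism between the Grothendieck semirings of two connected reductive groups is induced by an isomorphism of the groups \cite{KLV}. So in (2) the quotient is simple and adjoint, and the claim follows.
\end{proof}

\subsection{Shifting the level}

Pointed braided categories are classified by the quadratic form of their self-braidings \cite{JS}. Let $n\in r\Z$. Then $n(\alpha,\alpha)\in2\Z$, $n(\alpha,\rho)\in\Z$ and $n(\alpha,\lambda)\in\Z$ for all $\alpha\in Q$ and $\lambda\in P$. Hence $e^{\pi in(\lambda,\lambda)}$ is a quadratic form on $\Gamma$. Let $\cP(\g,n)$ be the corresponding pointed category, with simple objects $\delta_a$. We give it the twist $e^{\pi in(\lambda,\lambda+2\rho)}$, which differs from the quadratic form by a sign character of $\Gamma$.

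\begin{lem}\label{lem:shift}
For $n\in r\Z$ there is a fully faithful braided tensor functor
\[
\cC(\g,\tau+n)\longrightarrow\cC(\g,\tau)\boxtimes\cP(\g,n),\qquad X_\lambda\mapsto X_\lambda\boxtimes\delta_{\lambda+Q}.
\]
\end{lem}

\begin{proof}
Let $\Vect_P^\tau$ be the category of $P$-graded vector spaces with braiding $e^{\pi i\tau(\lambda,\mu)}$. The Nichols algebra $\mathfrak B$ of $\bigoplus_i\C_{\alpha_i}$ in this category is the positive part of $U_q(\g)$. Moreover $\cC(\g,\tau)$ is the braided category of finite-dimensional Yetter--Drinfeld modules over $\mathfrak B$ in $\Vect_P^\tau$; see \cite{Lu, Ma, LW}.

Comparing quadratic forms gives a braided equivalence from $\Vect_P^{\tau+n}$ onto the subcategory of $\Vect_P^\tau\boxtimes\cP(\g,n)$ spanned by the $\C_\lambda\boxtimes\delta_{\lambda+Q}$. It sends $\C_{\alpha_i}$ to $\C_{\alpha_i}\boxtimes\one$. It therefore sends the Nichols algebra for $\tau+n$ to $\mathfrak B\boxtimes\one$. The Yetter--Drinfeld modules over $\mathfrak B\boxtimes\one$ form the category $\cC(\g,\tau)\boxtimes\cP(\g,n)$. This gives the functor, and it preserves the $P$-grading.
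\end{proof}

\subsection{Autoequivalences}

The next lemma is the analogue for the root lattice of the main theorem of \cite{NT}, and we follow the same method.

\begin{lem}\label{lem:auto}
A braided autoequivalence of $\cC(\g,\tau)_0$ that fixes every simple object is isomorphic to the identity as a tensor functor.
\end{lem}

\begin{proof}
We may assume that the underlying functor is the identity. The tensor structure is then a natural family $J_{X,Y}\in\operatorname{Aut}(X\otimes Y)$ that commutes with the braiding and satisfies
\begin{equation}\label{eq:cocycle}
J_{X\otimes Y,Z}\,(J_{X,Y}\otimes1)=J_{X,Y\otimes Z}\,(1\otimes J_{Y,Z}).
\end{equation}
We are free to modify $J$ by rescaling the simple objects. All highest weights below lie in $Q^+$.

\emph{Step 1.} On $X_{\lambda+\mu}\subset X_\lambda\otimes X_\mu$ the map $J$ is a scalar $s(\lambda,\mu)$. This is a symmetric $2$-cocycle on the monoid $Q^+$. It defines a commutative cancellative extension of $Q^+$ by $\C^\times$. The group completion of this extension splits, because $Q$ is free. So we can rescale to achieve $s=1$.

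\emph{Step 2.} For regular $\lambda$ and $\mu$, the module $X_{\lambda+\mu-\alpha_i}$ occurs once in $X_\lambda\otimes X_\mu$. Its highest weight vector is
\[
w_{\lambda,\mu}=v_\lambda\otimes F_iv_\mu+z\,F_iv_\lambda\otimes v_\mu\qquad\text{with }z\neq0.
\]
Let $s_i(\lambda,\mu)$ be the scalar by which $J$ acts on it. Let $\eta$ be a third regular weight. The singular vectors of weight $\lambda+\mu+\eta-\alpha_i$ in $X_\lambda\otimes X_\mu\otimes X_\eta$ form a plane. In this plane the operator \eqref{eq:cocycle} has the eigenvectors
\[
w_{\lambda,\mu}\otimes v_\eta,\qquad v_\lambda\otimes w_{\mu,\eta},\qquad w_{\lambda+\mu,\eta}.
\]
The first two have eigenvalues $s_i(\lambda,\mu)$ and $s_i(\mu,\eta)$. The first has no term with $F_i$ in the last factor, the second has no term with $F_i$ in the first factor, and the third has both. So they span three distinct lines, and the operator is a scalar on the plane. Hence $s_i(\lambda,\mu)=s_i(\mu,\eta)$ for all regular weights, and $s_i$ is a constant.

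Rescaling $X_\lambda$ by a character $\chi(\lambda)$ of $Q$ preserves $s$ and multiplies $s_i$ by $\chi(\alpha_i)^{\pm1}$. So we may assume that all $s_i=1$.

\emph{Step 3.} Fix $X$, and let $\mu$ be far from the walls of the dominant chamber. For each weight $\nu$ of $X$, taking the coefficient of $v_\mu$ in $\varphi(v_{\mu+\nu})$ identifies $\Hom(X_{\mu+\nu},X_\mu\otimes X)$ with the weight space $X[\nu]$. Composition with $J_{X_\mu,X}$ thus defines a weight-preserving operator $u_\mu$ on $X$.

Let $\varphi$ correspond to $x\in X[\nu]$, and let $\pi\colon X_\eta\otimes X_\mu\to X_{\eta+\mu}$ be the projection. Let $\iota$ be the embedding into $X_\eta\otimes X_{\mu+\nu}$ of $X_{\eta+\mu+\nu}$ or, for regular $\eta$, of $X_{\eta+\mu+\nu-\alpha_i}$. The morphism
\[
\psi(\varphi)=(\pi\otimes1)(1\otimes\varphi)\,\iota
\]
corresponds to $x$ in the first case and to $F_ix$ in the second. By Steps 1 and 2 we have $\pi J=\pi$ and $J\iota=\iota$. So \eqref{eq:cocycle} gives
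\[
J_{X_{\eta+\mu},X}\circ\psi(\varphi)=\psi(J_{X_\mu,X}\circ\varphi).
\]
The first case shows that $u=u_\mu$ does not depend on $\mu$. The second shows that $u$ commutes with all $F_i$. If $X$ is simple, then $u$ fixes its highest weight vector by Step 1, so $u=1$. Hence, for every $X$, we have $J_{X_\mu,X}=1$ once $\mu$ is far enough from the walls. Applying \eqref{eq:cocycle} to the triple $X_\mu,X,Y$ now gives $J_{X,Y}=1$.
\end{proof}

\section{Algebras in a Deligne product}\label{sec:alg}

\subsection{Simple algebras}

Let $A$ be a connected commutative algebra in $\Ind\cE$. Let $b\colon A\otimes A\to\one$ be the multiplication followed by the projection to $\one$. For a tensor subcategory $\cE'$, we write $A\cap\cE'$ for the sum of the simple subobjects of $A$ that lie in $\cE'$. It is a subalgebra.

\begin{lem}\label{lem:simple}
The algebra $A$ is simple if and only if $b$ is non-degenerate. In that case $A\cap\cE'$ is simple for every tensor subcategory $\cE'$, and $\theta_A^2=1$.
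\end{lem}

\begin{proof}
The radical of $b$ is a proper ideal. A proper ideal has no summand $\one$, since $A$ is connected, so it lies in the radical. This proves the criterion.

A simple subobject $X$ can pair only with copies of $X^*$, so $b$ remains non-degenerate on $A\cap\cE'$. Finally, commutativity gives $b\circ c^2=b$, while $c^2$ multiplies a morphism $X\otimes X^*\to\one$ by $\theta_X^{-2}$.
\end{proof}

The modules over $A$ form a monoidal category $\Mod_A$. The free module functor $F=A\otimes-$ is a tensor functor, and
\begin{equation}\label{eq:adj}
\Hom_A(FZ,FZ')=\Hom(Z,A\otimes Z').
\end{equation}
It is central, see \cite{DMNO}. That is, there are isomorphisms $\beta_{Z,N}\colon FZ\otimes_AN\to N\otimes_AFZ$, natural in the module $N$, with $\beta_{Z,FZ'}=F(c_{Z,Z'})$.

\subsection{Gluing}

For a category $\cC$, the tensor product is a central tensor functor $\cC\boxtimes\cC^{\rev}\to\cC$. Its right adjoint sends $\one$ to a commutative algebra $\bigoplus_XX\boxtimes X^*$ in the completion. This is the \emph{canonical algebra} of $\cC$ \cite{DMNO, CKM}.

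\begin{prop}\label{prop:glue}
Let $A$ be a connected simple commutative algebra in $\Ind(\cC\boxtimes\cC')$ with $A\cap\cC=\one$.
\begin{enumerate}
\item The simple objects $X$ of $\cC$ such that $A$ contains some $X\boxtimes Y$ span a tensor subcategory $\cC_A$.
\item If also $A\cap\cC'=\one$, then there is a braid-reversing tensor equivalence $\Phi\colon\cC_A\to\cC'_A$ such that $A$ is the image under $\mathrm{id}\boxtimes\Phi$ of the canonical algebra of $\cC_A$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{eq:adj} and $A\cap\cC=\one$, the functor $F$ is fully faithful on $\cC$. Suppose that $X^*\boxtimes Y\subset A$, with $X$ and $Y$ simple. By Lemma \ref{lem:simple} there is a copy of $X\boxtimes Y^*$ in $A$ that pairs non-trivially with it. These two subobjects give morphisms $f\colon FY\to FX$ and $g\colon FX\to FY$.

The composite $fg$ lies in $\End(FX)=\C$ and is computed by $b$. The restriction of $b$ to the two subobjects is a non-zero multiple of the evaluation map. So $fg$ is a non-zero multiple of $\dim Y$, which is non-zero because $\cC'$ is semisimple. Thus $FX$ is a retract of $FY$.

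Conversely, let $X$ be simple with $FX$ a retract of $FY$ for some object $Y$ of $\cC'$. Then \eqref{eq:adj} shows that $X^*$ occurs in $A$. The property of being such a retract passes to tensor products and summands. The set of simple objects that occur is closed under duals by Lemma \ref{lem:simple}. This proves (1).

In (2) the functor $F$ is fully faithful on $\cC'$ as well. Then $\End(FY)=\C$, so $f$ is an isomorphism. Hence $\cC_A$ and $\cC'_A$ have the same essential image under $F$. This defines a tensor equivalence $\Phi$ with $F\Phi\cong F$. Use this isomorphism to identify $FX_k$ with $F\Phi X_k$. Naturality of $\beta$, and the fact that $\cC$ and $\cC'$ centralize each other, give
\begin{equation}\label{eq:rev}
F(c_{X_1,X_2})=F(c_{X_1,\Phi X_2})=F(c_{\Phi X_2,X_1})^{-1}=F(c_{\Phi X_2,\Phi X_1})^{-1}.
\end{equation}
So $\Phi$ reverses the braiding.

By \eqref{eq:rev}, the restriction of $F$ to $\cC_A\boxtimes\cC'_A$ is the tensor functor $T(X\boxtimes Y)=X\otimes\Phi^{-1}Y$ followed by the fully faithful functor $F|_{\cC_A}$. Therefore $\Hom(Z,A)=\Hom_A(FZ,F\one)=\Hom(TZ,\one)$. Under this identification, the multiplication of $A$ is the tensor product of morphisms. This is the definition of the canonical algebra.
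\end{proof}

\subsection{Kernel algebras}

Let $\cC_i=\cC(\g,\tau)$ and $\cC_j=\cC(\g,n-\tau)$ with $n\in r\Z$. Write $\cC=\cC_i$ and $\cP=\cP(\g,n)$. By Lemma \ref{lem:shift} we regard $\cC_j$ as a subcategory of $\cC^{\rev}\boxtimes\cP$, and then $(\cC_j)_0=(\cC_0)^{\rev}$. For $a\in\Gamma$ put
\[
K_a=\bigoplus_{\lambda\in P^+\cap a}X_\lambda\boxtimes X_{\lambda^*}\ \in\ \Ind(\cC_i\boxtimes\cC_j).
\]
The \emph{kernel algebra} $K=K_0$ is the canonical algebra of $\cC_0$. Since $\lambda\mapsto\lambda^*$ is a diagram automorphism, a change in the identification of the two Lie algebras replaces it by an arbitrary diagram isomorphism $\sigma$.

\begin{prop}\label{prop:kernel}
The algebra $K$ is connected and simple, and it has no non-trivial automorphism. Moreover:
\begin{enumerate}
\item The assignment $\delta_a\mapsto K_a$ is a fully faithful ribbon functor from $\cP$ to the category of local $K$-modules.
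\item A $K$-module in $\Ind(\cC_i\boxtimes\cC_j)$ on which $\theta^2$ is a scalar is a direct sum of modules $K_a$.
\end{enumerate}
\end{prop}

\begin{proof}
Consider the central tensor functor
\[
T\colon\cC\boxtimes\cC^{\rev}\to\cC\boxtimes\Vect_\Gamma,\qquad X\boxtimes Y\mapsto(X\otimes Y)\boxtimes\delta_{\deg X},
\]
where $\Vect_\Gamma$ has trivial associator and braiding. Let $R$ be its right adjoint on the completions, so that $R(\one)=K$. Every simple object is a summand of an object in the image of $T$. Hence $R$ is faithful and exact, and it preserves direct sums. By the Barr--Beck theorem and the projection formula, $R$ is a monoidal equivalence from $\Ind(\cC\boxtimes\Vect_\Gamma)$ to $\Mod_K$; see \cite{BN}.

In particular $K$ is simple, and every $K$-module is a direct sum of the simple modules
\[
N_{\nu,a}=R(X_\nu\boxtimes\delta_a)=\bigoplus_{\lambda\in P^+\cap a,\ \mu\in P^+}\Hom(X_\lambda\otimes X_\mu,X_\nu)\otimes(X_\lambda\boxtimes X_\mu).
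\]
All $\mu$ occurring in $N_{\nu,a}$ lie in the class $\nu-a$. So the $N_{\nu,a}\boxtimes\delta_{\nu-a}$ are the simple $K$-modules in $\Ind(\cC_i\boxtimes\cC_j)$, and those with $\nu=0$ are the $K_a$.

The algebra $R(\bigoplus_a\delta_a)=\bigoplus_aN_{0,a}$ is the canonical algebra of $\cC$. It is commutative, and its multiplication induces isomorphisms $N_{0,a}\otimes_KN_{0,a'}\cong N_{0,a+a'}$. Thus the $N_{0,a}$ are local and span a copy of $\Vect_\Gamma$ with trivial braiding. The $K_a=N_{0,a}\boxtimes\delta_{-a}$ then span a pointed category with quadratic form $e^{\pi in(\lambda,\lambda)}$. By \eqref{eq:braid} their twist is $e^{\pi in(\lambda,\lambda+2\rho)}$. This proves (1).

For (2), note that $N_{\nu,a}$ contains $X_{\mu^*+\nu}\boxtimes X_\mu$ for every dominant $\mu$ with $\mu^*+\nu\in a$. In $\cC_i\boxtimes\cC_j$ this object has twist
\[
\exp\pi i\big(\tau(\nu,\nu+2\rho)+2\tau(\mu^*,\nu)+n(\mu,\mu+2\rho)\big).
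\]
Replace $\mu^*$ by $\mu^*+2\rho$. If $\theta^2$ is a scalar, then $\tau(\rho,\nu)\in\Q$. This forces $\nu=0$.

Finally, an automorphism of $K$ acts on $X_\lambda\boxtimes X_{\lambda^*}$ by a scalar $u_\lambda$, and $u_\nu=u_\lambda u_\mu$ whenever $X_\nu\subset X_\lambda\otimes X_\mu$. Taking $\nu=\lambda+\mu$ shows that $u$ is a character of $Q$. Taking $\nu=\lambda+\mu-\alpha_i$ shows that it is trivial.
\end{proof}

\section{The classification of commutative algebras}\label{sec:main}

Let $\cC_i=\cC(\g_i,\tau_i)$ for $i\in I$, with all $\tau_i$ irrational. For $J\subset I$ put $\cC_J=\boxtimes_{i\in J}\cC_i$. Let $\cD$ be any semisimple ribbon category in which the twist of every simple object has finite order. Matchings are defined by \eqref{eq:n}, with no condition on the sign of $n_e$. For a matching $M$ we have $\cP_M=\boxtimes_e\cP(\g_e,n_e)$, and $K_a$ is given by \eqref{eq:Ka} with $X_\lambda$ in place of the Weyl modules.

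\subsection{Finding a pair}

\begin{prop}\label{prop:pair}
Let $A$ be a connected simple commutative algebra in $\Ind(\cC_I\boxtimes\cD)$ that does not lie in $\Ind\cD$. Then there are $i\ne j$ in $I$ and a diagram isomorphism between $\g_i$ and $\g_j$ such that $\tau_i+\tau_j\in r_i\Z$ and $A$ contains the corresponding kernel algebra.
\end{prop}

\begin{proof}
Suppose first that $A\cap\cC_I=\one$. By Proposition \ref{prop:glue}(1) and Lemma \ref{lem:sub}(1), the algebra contains a simple object $X_\lambda\boxtimes Y$, where $X_\lambda\ne\one$ lies in a single factor $\cC_i$ and $Y$ lies in $\cD$. This object has twist of infinite order, contrary to Lemma \ref{lem:simple}. Hence $A\cap\cC_I\ne\one$.

Choose $J\subset I$ minimal such that $A'=A\cap\cC_J\ne\one$, and pick $j\in J$. The algebra $A'$ is connected and simple. Minimality gives $A'\cap\cC_{J\setminus j}=\one$, and $\theta_A^2=1$ gives $A'\cap\cC_j=\one$. By Proposition \ref{prop:glue}(2), $A'$ comes from a braid-reversing equivalence $\Phi$ between a non-trivial tensor subcategory of $\cC_j$ and a tensor subcategory of $\cC_{J\setminus j}$.

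By Lemma \ref{lem:sub}, $\Phi$ restricts to an equivalence $(\cC_j)_0\to(\cC_i)_0$ for a single $i\in J\setminus j$, and it acts on highest weights by a diagram isomorphism. We use that isomorphism to identify $\g_j$ with $\g_i$. Now compare the self-braiding of $X_\lambda$ on the summand $X_{2\lambda}$ of $X_\lambda\otimes X_\lambda$. By \eqref{eq:braid},
\[
e^{\pi i\tau_j(\lambda,\lambda)}=e^{-\pi i\tau_i(\lambda,\lambda)}\qquad(\lambda\in Q^+).
\]
The dominant short root has $(\lambda,\lambda)=2/r_i$, so $\tau_i+\tau_j\in r_i\Z$.

Lemma \ref{lem:shift} now provides a braided equivalence $(\cC_j)_0\cong(\cC_i)_0^{\rev}$ that preserves highest weights. By Lemma \ref{lem:auto} it is isomorphic to the restriction of $\Phi$. Therefore $A'\cap((\cC_i)_0\boxtimes(\cC_j)_0)$ is the kernel algebra.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
The isomorphism classes of connected simple commutative algebras in $\Ind(\cC_I\boxtimes\cD)$ are in bijection with the pairs $(M,B)$. Here $M$ is a matching, and $B=\bigoplus_a\delta_a\boxtimes B_a$ is an isomorphism class of connected simple commutative algebras in $\Ind(\cP_M\boxtimes\cD)$. The algebra attached to $(M,B)$ is
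\[
A=\bigoplus_{a\in\Gamma_M}K_a\boxtimes B_a ,
\]
and $\theta_A=1$ if and only if $\theta_B=1$.
\end{thm}

\begin{proof}
Let $M$ be a matching. By Proposition \ref{prop:kernel}(1), $\cP_M\boxtimes\cD$ is a full ribbon subcategory of the local modules over $K_0$, the product of the kernel algebras of $M$. This subcategory is closed under subobjects. So a commutative algebra $B$ in its completion is the same as a commutative algebra $A$ of the stated form containing $K_0$. Ideals of $A$ are $K_0$-submodules, so they correspond to ideals of $B$. Also $\Hom(\one,A)=\Hom(\one,B)$. This defines the map $(M,B)\mapsto A$.

We prove surjectivity by induction on $|I|$, for all $\cD$ at once. If $A$ lies in $\Ind\cD$, take $M=\emptyset$. Otherwise Proposition \ref{prop:pair} gives a kernel algebra $K\subset A$ in two factors $i$ and $j$. Put $I'=I\setminus\{i,j\}$ and write
\[
A=\bigoplus_YN_Y\boxtimes Y,
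\]
where $Y$ runs through the simple objects of $\cC_{I'}\boxtimes\cD$ and $N_Y$ is a $K$-module. Since $\theta_A^2=1$, the operator $\theta^2$ is the scalar $\theta_Y^{-2}$ on $N_Y$. By Proposition \ref{prop:kernel}(2), each $N_Y$ is a sum of modules $K_a$. So $A$ comes from a connected simple commutative algebra in
\[
\Ind\big(\cC_{I'}\boxtimes(\cP(\g_i,\tau_i+\tau_j)\boxtimes\cD)\big).
\]
Twists in the last two factors have finite order, so the induction hypothesis applies.

For injectivity, note that $A\cap\big(\boxtimes_i(\cC_i)_0\big)=K_0$. The simple summands of this subalgebra determine the pairs of $M$ and the isomorphisms $\sigma_e$. An isomorphism between two algebras with the same matching restricts to an automorphism of each kernel algebra, and these automorphisms are trivial. It is therefore $K_0$-linear, and comes from an isomorphism of the algebras $B$.
\end{proof}

\begin{rem}\label{rem:pointed}
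Suppose that $\cD$ is a pointed fusion category. Then so is $\cP_M\boxtimes\cD$, and the algebras $B$ are the familiar simple current algebras $\bigoplus_{a\in H}\delta_a$. Indeed, non-degeneracy of $b$ shows that any two simple subobjects of $B$ have non-zero product, that the support $H$ is a subgroup, and that all multiplicities are one. Commutativity forces the quadratic form to be trivial on $H$. Conversely, such a subgroup carries exactly one simple commutative algebra, because symmetric $2$-cocycles with values in $\C^\times$ are coboundaries. See \cite{JS, DMNO}.
\end{rem}

\section{Extensions of affine vertex algebras}\label{sec:affine}

\subsection{From extensions to algebras}

We recall the results that connect Section \ref{sec:main} with vertex algebras.
\begin{enumerate}
\item For irrational $\kappa$, every smooth module of level $\kappa$ on which $\g[t]$ acts locally finitely is a direct sum of Weyl modules, and the Weyl modules are simple. Their finite sums form a vertex tensor category that is ribbon equivalent to $\cC(\g,1/\kappa)$, with $V_\lambda^\kappa\mapsto X_\lambda$ and $\theta=e^{2\pi iL_0}$ \cite{KL, Zg, H2}.
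\item If $U$ is strongly rational, then every weak $U$-module is a direct sum of simple ordinary modules \cite{ABD}, the category $\Rep(U)$ is modular \cite{H1}, and all conformal weights are rational \cite{DLM}.
\item For a tensor product $W$ of such algebras, or of the Virasoro algebras in Section \ref{sec:vir}, the tensor products of simple modules span the Deligne product $\cE$ of the individual categories \cite{CKM}. The $\Z$-graded conformal vertex algebras that extend $W$ and lie in $\Ind\cE$ are the same as the commutative algebras in $\Ind\cE$ with trivial twist \cite{HKL, CMY}. Ideals and isomorphisms correspond to each other.
\end{enumerate}
If $V$ is a simple conformal extension of $W$, then the associated algebra is connected. Indeed, $\Hom_W(W,V)$ is the kernel of $L_{-1}$ on $V$. Its elements define endomorphisms of the simple $V$-module $V$, which are scalars.

\subsection{Proofs of Theorems \ref{thm:affine} and \ref{thm:rational}}

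Let $V$ be a simple conformal extension of $V^\kappa(\g)\otimes U$. Its weight spaces are finite-dimensional and its weights are bounded below, so $\g[t]$ acts locally finitely. By (1) and (2), $V$ lies in $\Ind(\cC_I\boxtimes\Rep(U))$. Theorem \ref{thm:main} gives $V=\bigoplus_aK_a\otimes B_a$ for a unique pair $(M,B)$ with $\theta_B=1$.

It remains to decide which pairs give vertex operator algebras. The summand of $K_a$ labelled by $(\lambda_e)$ has lowest conformal weight
\[
\frac12\sum_en_e(\lambda_e,\lambda_e+2\rho_e).
\]
If some $n_e\le0$, then $K_0$ has infinitely many summands of non-positive lowest weight, which is impossible. If $B$ has infinite length, then one of the finitely many simple objects has infinite multiplicity, which is impossible as well. Conversely, suppose that all $n_e>0$ and that $B$ has finite length. Then the weights are bounded below and the weight spaces are finite-dimensional. This proves Theorem \ref{thm:rational}.

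Now take $U=\C$. By Remark \ref{rem:pointed}, the algebra $B$ is given by a subgroup $H\subset\Gamma_M$ on which the self-braiding and the twist are trivial. These two conditions together are \eqref{eq:even}. This proves Theorem \ref{thm:affine}. \qed

\medskip

Corollary \ref{cor:intro} follows. The module $\bigoplus_{a\in H}K_a$ is multiplicity free and determines $M$ and $H$, which gives (1). Taking $H=0$ gives (2) and (3). For (4), a proper extension contains a summand that is non-trivial in exactly two factors.

\begin{rem}
For $\g=\sltwo\oplus\sltwo$ with $1/\kappa_1+1/\kappa_2=n\in\Z_{>0}$, there are two proper simple conformal extensions if $4\mid n$, and one otherwise. Different pairs can be linked through $H$. For example, with four copies of $\sltwo$ and two pairs with $n_e=1$ and $n_{e'}=3$, the diagonal subgroup of $(\Z/2)^2$ is even. Theorem \ref{thm:affine} says that this is the only way in which more than two factors interact.
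\end{rem}

\section{Extensions of Virasoro algebras}\label{sec:vir}

\subsection{The category of degenerate modules}

Let $t$ be irrational and $c=13-6t-6t^{-1}$. By \cite{CJORY}, the finite direct sums of the modules $L_{\lambda,\mu}$ form a rigid vertex tensor category $\cO_t$ with the fusion rules of $\sltwo\oplus\sltwo$. Let $\cT$ be the pointed category on $(\Z/2)^2$ with quadratic form $(-1)^{\lambda\mu}$ and twist $(-1)^{\lambda\mu+\lambda+\mu}$.

\begin{lem}\label{lem:vir}
There is a fully faithful ribbon functor
\[
\cO_t\longrightarrow\cC(\sltwo,t)\boxtimes\cC(\sltwo,t^{-1})\boxtimes\cT,\qquad L_{\lambda,\mu}\mapsto X_\lambda\boxtimes X_\mu\boxtimes\delta_{(\lambda,\mu)} .
\]
\end{lem}

\begin{proof}
Let $\cO^+$ and $\cO^-$ be spanned by the $L_{\lambda,0}$ and by the $L_{0,\mu}$, respectively. A semisimple rigid braided category with the fusion rules of $\sltwo$ is a Temperley--Lieb category \cite{FK, KW}. It is determined by the eigenvalue of the self-braiding of the generator on the non-trivial summand of its square.

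A non-zero intertwining operator among simple Virasoro modules has a non-zero coefficient between the lowest weight vectors. By skew-symmetry, the eigenvalue for $\cO^+$ is therefore $e^{\pi i(h_{3,1}-2h_{2,1})}=e^{\pi it/2}$. Comparing with \eqref{eq:braid} gives $\cO^+\cong\cC(\sltwo,t)$ as braided categories. In the same way $\cO^-\cong\cC(\sltwo,t^{-1})$.

The tensor product of $L_{\lambda,0}$ and $L_{0,\mu}$ is the simple module $L_{\lambda,\mu}$. By \eqref{eq:hvir} their double braiding is $(-1)^{\lambda\mu}$. Consider the subcategory of $\cO_t\boxtimes\cT$ spanned by the $L_{\lambda,\mu}\boxtimes\delta_{(\lambda,\mu)}$. The quadratic form of $\cT$ is trivial on both axes, so this subcategory contains copies of $\cO^+$ and $\cO^-$. They centralize each other, and the subcategory is their Deligne product. Since the square of the quadratic form is trivial, repeating the construction returns $\cO_t$. This gives the braided functor. The twists agree by \eqref{eq:hvir} and \eqref{eq:braid}.
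\end{proof}

\subsection{Proof of Theorem \ref{thm:vir}}

By Lemma \ref{lem:vir}, a simple degenerate extension of $W$ is a connected simple commutative algebra with trivial twist in $\Ind(\cC_I\boxtimes\cT^{\boxtimes m})$. Here $I$ is the set of legs, and the $\cT$-degree of each summand must equal the parity of its labels. By Theorem \ref{thm:main} and Remark \ref{rem:pointed}, such algebras correspond to a matching $M$ and a subgroup of $(\Z/2)^M\times(\Z/2)^{2m}$. The parity condition says that this subgroup is the graph of the labelling map over a subgroup $H\subset(\Z/2)^M$.

On this graph the quadratic form is $e^{\pi iS(\lambda)/2}$. By \eqref{eq:hvir}, the summand labelled by $\lambda$ has lowest conformal weight
\[
h(\lambda)=\frac14S(\lambda)+\frac12\sum_e(n_e-2)\lambda_e .
\]
So the self-braiding and the twist are trivial on $H$ exactly when the two congruences of the theorem hold.

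If $S$ is positive definite, then $h(\lambda)\to\infty$, and we obtain a vertex operator algebra. Suppose that $S$ is not positive definite. Its off-diagonal coefficients are non-positive, so $S$ does not increase when the coordinates are replaced by their absolute values. Hence one of the following holds.
\begin{enumerate}
\item There is $\delta\in\Z_{\ge0}^M$ with $S(\delta)<0$. Then $h(2N\delta)\to-\infty$ as $N\to\infty$.
\item The form $S$ is positive semidefinite and has a non-zero vector $\delta\in\Z_{\ge0}^M$ in its kernel. Pairing $\delta$ with $(1,\dots,1)$ gives $\sum_en_e\delta_e\le2\sum_e\delta_e$, because each edge has two legs. Then $h(2N\delta)\le0$ for all $N\geq 1$.
\end{enumerate}
In both cases infinitely many summands have non-positive lowest weight, so the extension is not a vertex operator algebra. \qed

\begin{rem}
For $m=1$, a proper simple degenerate extension exists if and only if $n=t+t^{-1}$ is an integer with $n\ge3$. Then $c=13-6n$. The extensions are $\bigoplus_{\lambda\ \mathrm{even}}L_{\lambda,\lambda}$ and, if $n\equiv2\pmod4$, also $\bigoplus_{\lambda\ge0}L_{\lambda,\lambda}$. With $n=4k+2$ their lowest non-vacuum primary vectors have weights $8k$ and $3k$, as in \cite{Fl}.
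\end{rem}

\end{document}
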